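\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}^{d-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg inequality]{A short proof of the sharp multi-bubble stability of the Caffarelli-Kohn-Nirenberg inequality on the Felli-Schneider curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Wei and Wu on the Caffarelli-Kohn-Nirenberg inequality with parameters on the Felli-Schneider curve: if a nonnegative function $u$ has roughly the energy of $\nu$ bubbles and $\Gamma(u)$ is the dual norm of its Euler-Lagrange residual, then
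\[
\inf_{\lambda\in(\bbr_+)^\nu}\Big\|u-\sum_{j=1}^{\nu}W_{\lambda_j}\Big\|_{D^{1,2}_a(\bbr^d)}\lesssim\Gamma(u)^{\frac13},
\]
and the power $\frac13$ is optimal for every $\nu\geq1$. We build the degenerate directions into the bubbles before decomposing $u$. One energy estimate and two test functions per bubble then suffice. The secondary nondegeneracy condition, which earlier proofs quote from Frank and Peteranderl, is derived from an explicit barrier. Apart from textbook facts, we use only the classification of nonnegative solutions by Dolbeault, Esteban and Loss.

\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Felli-Schneider curve; Degenerate stability; Struwe decomposition.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B35; 35J20; 35J61; 46E35.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and previous results}
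Let $d\geq2$, $a<a_c:=\frac{d-2}{2}$, $a<b<a+1$ and $p=\frac{d+2(1+a-b)}{d-2(1+a-b)}$. The Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN} states that
\begin{equation}\label{ckn}
\Big(\int_{\bbr^d}|x|^{-b(p+1)}|u|^{p+1}dx\Big)^{\frac{2}{p+1}}\leq S_{a,b}\int_{\bbr^d}|x|^{-2a}|\nabla u|^2dx=:S_{a,b}\|u\|_{D^{1,2}_a}^2
\end{equation}
on the completion $D^{1,2}_a(\bbr^d)$ of $C_c^\infty(\bbr^d)$, where $S_{a,b}$ is the best constant. We measure the failure of $u$ to solve the Euler-Lagrange equation by
\[
\Gamma(u)=\big\|\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-b(p+1)}|u|^{p-1}u\big\|_{(D^{1,2}_a)^*}.
\]
The positive radial solutions of this equation are the bubbles $W_\lambda(x)=\lambda^{a_c-a}W(\lambda x)$, where $\lambda>0$ and
\[
W(x)=\big(2(p+1)(a_c-a)^2\big)^{\frac1{p-1}}\big(1+|x|^{(a_c-a)(p-1)}\big)^{-\frac2{p-1}}.
\]
For $a<0$, Catrina and Wang \cite{CW} discovered that $W$ need not be extremal for \eqref{ckn}, and Felli and Schneider \cite{FS} showed that it is unstable when
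\[
b<b_{FS}(a):=\frac{d(a_c-a)}{2\sqrt{(a_c-a)^2+d-1}}+a-a_c.
\]
For $b\geq b_{FS}(a)$, Dolbeault, Esteban and Loss \cite{DEL} proved that the bubbles are extremal and are the only nontrivial nonnegative solutions of finite energy.

By an argument going back to Struwe \cite{S}, a nonnegative $u$ with bounded energy and small $\Gamma(u)$ is then close to a sum of bubbles, and one asks for the rate. For the Sobolev inequality, the sharp rates are due to Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and Wei \cite{DSW}. Wei and Wu \cite{WW1} found them for \eqref{ckn} when $W$ is nondegenerate.

On the curve $b=b_{FS}(a)$, the linearization at $W$ has $d$ zero modes which are not generated by symmetries. Frank and Peteranderl \cite{FP} proved that the deficit in \eqref{ckn} then controls the fourth power of the distance to the extremal functions. The core of their proof is the positivity of a fourth order coefficient, called the \emph{secondary nondegeneracy condition}, which they verify by means of a series solution of an ordinary differential equation. Using this condition, Zhou and Zou \cite{ZZ} obtained the sharp rate $\Gamma(u)^{1/3}$ for one bubble, and Wei and Wu \cite{WW2} obtained it for any number of bubbles. The proof in \cite{WW2} splits the remainder by solving a chain of linear problems in weighted $L^\infty$ spaces, and it expands the nonlinearity to the sixth order.

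\subsection{Main result}
We give a new proof of the theorem of Wei and Wu.

\begin{theorem}\label{main}
Let $d\geq2$, $a<0$, $b=b_{FS}(a)$, and let $\nu\geq1$ be an integer.
\begin{enumerate}
\item[$(a)$] There is $C=C(d,a,\nu)$ such that every nonnegative $u\in D^{1,2}_a(\bbr^d)$ with
\begin{equation}\label{window}
\Big(\nu-\frac12\Big)S_{a,b}^{-\frac{p+1}{p-1}}<\|u\|^2_{D^{1,2}_a}<\Big(\nu+\frac12\Big)S_{a,b}^{-\frac{p+1}{p-1}}
\end{equation}
satisfies
\[
\inf_{\lambda\in(\bbr_+)^\nu}\Big\|u-\sum_{j=1}^{\nu}W_{\lambda_j}\Big\|_{D^{1,2}_a}\leq C\,\Gamma(u)^{\frac13}.
\]
\item[$(b)$] There are positive functions $u_n$ satisfying \eqref{window} such that $0<\Gamma(u_n)\to0$ and
\[
\inf_{\substack{\alpha\in\bbr^\nu\\ \lambda\in(\bbr_+)^\nu}}\Big\|u_n-\sum_{j=1}^{\nu}\alpha_jW_{\lambda_j}\Big\|_{D^{1,2}_a}
\sim\inf_{\lambda\in(\bbr_+)^\nu}\Big\|u_n-\sum_{j=1}^{\nu}W_{\lambda_j}\Big\|_{D^{1,2}_a}\sim\Gamma(u_n)^{\frac13}.
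\]
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv version of \cite{WW2} takes the infimum over all coefficients $\alpha_j>0$, and the authors' revised manuscript takes $\alpha_j=1$. The first infimum lies between the two in $(b)$, so Theorem~\ref{main} contains both formulations.
\end{remark}

\subsection{Sketch of the proof}
We work on the cylinder, where $W$ becomes a function $\Psi(t)$.

In the first step, we replace $\Psi$ by a family $\Phi_\beta=\Psi+w_\beta+\psi_\beta$, $\beta\in\bbr^d$. Here $w_\beta$ runs through the additional zero modes and $\psi_\beta$ cancels the quadratic error. Since $\Phi_\beta/\Psi$ is uniformly close to $1$, Taylor's formula applies for every $p>1$. The residual of $\Phi_\beta$ is $O(|\beta|^3)$, and its pairing with $\partial_{|\beta|}\Phi_\beta$ is $\kappa|\beta|^3+O(|\beta|^4)$. One component of $\psi_\beta$ is not explicit, but it lies below the barrier $\frac{p+1}{4}\Psi^p$, and this is enough to give $\kappa>0$.

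In the second step, we write the given function as a sum of translates of $\Phi_{\beta_1},\dots,\Phi_{\beta_\nu}$ plus a remainder $\rho$. Let $\beta_*=\max_j|\beta_j|$ and let $Q$ be the largest interaction between two bubbles. An energy estimate gives $\|\rho\|^2\lesssim\Gamma(u)^2+\beta_*^6+Q^{1+\ve}$ for some $\ve>0$.

In the final step, we test the equation with the derivatives of each corrected bubble in $t$ and in $|\beta|$. The main terms have sizes $Q$ and $\beta_*^3$. All terms containing $\rho$ are bounded by $\|\rho\|^2+\beta_*^4+Q^{1+\ve}$, so nothing more needs to be known about $\rho$. This gives $Q+\beta_*^3\lesssim\Gamma(u)$ and hence $(a)$. For $(b)$, we add up distant copies of $\Phi_\beta$.

Several of these ideas have earlier sources. The correction $\psi_\beta$ is the first term of a Lyapunov-Schmidt expansion. Corrections of this kind occur in the fourth order analysis of \cite{FP} and in the optimal examples of \cite{WW2,ZZ}, and \cite{ZZ} also uses a modified test function. Projecting onto adapted bubbles, and testing in a direction where the second variation is small, is the scheme of Malchiodi, Rupflin and Sharp \cite[Section~2]{MRS}. Li and Wei \cite{LW} modulate approximate profiles along the additional zero modes in their study of the deficit in \eqref{ckn}. Detecting the interaction by the generator of dilations is standard, see \cite{FG,DSW,WW1}. Our contribution is the barrier proof of $\kappa>0$, together with the observation that, around sums of corrected bubbles, the argument closes in the energy norm.

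\subsection{Structure of this paper}
Section~2 passes to the cylinder and proves two known lemmas. Section~3 constructs $\Phi_\beta$. Section~4 sets up the decomposition and Section~5 estimates its remainder. Parts $(a)$ and $(b)$ of Theorem~\ref{main} are proved in Sections~6 and~7.

\section{Preliminaries}
From now on $a<0$, $b=b_{FS}(a)$ and $\Lambda=(a_c-a)^2$. Then $p+1=2\sqrt{1+(d-1)/\Lambda}$ and $\Lambda>a_c^2$, so that
\begin{equation}\label{par}
p>1,\qquad \Lambda=\frac{4(d-1)}{(p-1)(p+3)},\qquad \omega:=d+2-(d-2)p>0.
\end{equation}
Let $\cC=\bbr\times\bbs$, with points $(t,\theta)$. We equip $H^1=H^1(\cC)$ with the inner product $\langle v,z\rangle=\int_\cC(\nabla v\cdot\nabla z+\Lambda vz)$ and the norm $\|\cdot\|$, and we write the pairing with the dual space $H^{-1}$ as an integral. Translations always act on $t$. Since $\omega>0$, the embedding $H^1\subset L^{p+1}(\cC)$ is locally compact. For nonnegative functions $v$ and $V$, put
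\[
\cF(v)=-\partial_t^2v-\Delta_\theta v+\Lambda v-v^p,\qquad \cL_V=-\partial_t^2-\Delta_\theta+\Lambda-pV^{p-1}.
\]

The substitution $u(x)=|x|^{a-a_c}v(-\ln|x|,x/|x|)$ is an isometry of $D^{1,2}_a(\bbr^d)$ onto $H^1$ (see \cite{CW}), and it gives $\Gamma(u)=\|\cF(v)\|_{H^{-1}}$. The bubbles become the translates of
\[
\Psi(t)=\Big(\frac{(p+1)\Lambda}{2}\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)\sqrt\Lambda\,t}{2}\Big)^{-\frac2{p-1}}.
\]
Note that $|\Psi'|\lesssim\Psi\sim e^{-\sqrt\Lambda|t|}$, and that $e^{\sqrt\Lambda|t|}\Psi(t)\to c_0>0$ as $|t|\to\infty$. We quote the following result.

\begin{theorem}[Dolbeault-Esteban-Loss \cite{DEL}]\label{del}
Under \eqref{par}, every nonnegative $v\in H^1\setminus\{0\}$ with $\cF(v)=0$ is a translate of $\Psi$, and $W$ is extremal for \eqref{ckn}.
\end{theorem}

In particular $\|\Psi\|^2=S_{a,b}^{-\frac{p+1}{p-1}}$, and \eqref{window} becomes
\begin{equation}\label{window2}
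\big(\nu-\tfrac12\big)\|\Psi\|^2<\|v\|^2<\big(\nu+\tfrac12\big)\|\Psi\|^2.
\end{equation}

From $\Psi''=\Lambda\Psi-\Psi^p$ and $(\Psi')^2=\Lambda\Psi^2-\frac2{p+1}\Psi^{p+1}$ we get
\begin{equation}\label{power}
(\Psi^m)''=m^2\Lambda\Psi^m-\frac{m(2m+p-1)}{p+1}\Psi^{m+p-1}.
\end{equation}
Let $L=-\partial_t^2+\Lambda-p\Psi^{p-1}$, acting in $L^2(\bbr)$. The choices $m=1,\frac{p+1}2,p$ give
\begin{equation}\label{three}
\begin{gathered}
L\Psi=-(p-1)\Psi^p,\qquad L\Psi^{\frac{p+1}2}=-(d-1)\Psi^{\frac{p+1}2},\\
L\Psi^p=-(p^2-1)\Lambda\Psi^p+\frac{2p(p-1)}{p+1}\Psi^{2p-1}.
\end{gathered}
\end{equation}
The next two lemmas are known. See \cite{FS,FP} for the first and \cite{S,CW,WW1} for the second.

\begin{lemma}\label{kernel}
We have $L\geq-(d-1)$. The kernel of $\cL_\Psi$ in $H^1$ is spanned by $\Psi'$ and $\Psi^{\frac{p+1}2}\theta_l$, $1\leq l\leq d$.
\end{lemma}
\begin{proof}
The eigenfunction $\Psi^{\frac{p+1}2}$ is positive, so $-(d-1)$ is the bottom of the spectrum of $L$. Moreover $L\Psi'=0$, and all eigenvalues of $L$ are simple by the constancy of the Wronskian. On spherical harmonics of degree $k$, the operator $\cL_\Psi$ acts as $L+k(k+d-2)$. The degrees $0$ and $1$ give the stated functions, and higher degrees give none.
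\end{proof}

\begin{lemma}\label{struwe}
Let $v_n\geq0$ satisfy \eqref{window2} and $\cF(v_n)\to0$ in $H^{-1}$. Along a subsequence, there are $\sigma_{1,n},\dots,\sigma_{\nu,n}\in\bbr$ such that $|\sigma_{i,n}-\sigma_{j,n}|\to\infty$ for $i\neq j$ and $\|v_n-\sum_j\Psi(\cdot-\sigma_{j,n})\|\to0$.
\end{lemma}
\begin{proof}
Suppose that we have found $k\geq0$ mutually diverging sequences $\sigma_{j,n}$ with $v_n(\cdot+\sigma_{j,n})\rightharpoonup\Psi$. Put $z_n=v_n-\sum_{j\leq k}\Psi(\cdot-\sigma_{j,n})$. Then $z_n(\cdot+\sigma_{j,n})\rightharpoonup0$ for $j\leq k$, and therefore
\[
\|v_n\|^2=k\|\Psi\|^2+\|z_n\|^2+o(1),\qquad \|z_n\|^2=\langle v_n,z_n\rangle+o(1)=\int_\cC v_n^pz_n+o(1).
\]
In particular $k\leq\nu$. If $z_n\to0$ in $L^{p+1}$, then $\|z_n\|\to0$ and $k=\nu$, and we are done.

Otherwise, we use the bound
\[
\|z_n\|_{L^{p+1}}^{p+1}\lesssim\|z_n\|^2\sup_{m\in\mathbb Z}\|z_n\|^{p-1}_{L^{p+1}((m,m+1)\times\bbs)},
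\]
which follows by summing the Sobolev inequalities on unit slabs. By Rellich's theorem, there are $\sigma_{k+1,n}$ with $z_n(\cdot+\sigma_{k+1,n})\rightharpoonup z\neq0$ along a subsequence. This forces $|\sigma_{k+1,n}-\sigma_{j,n}|\to\infty$ for $j\leq k$. Hence $v_n(\cdot+\sigma_{k+1,n})\rightharpoonup z$ as well, so $z\geq0$ and $\cF(z)=0$. By Theorem~\ref{del}, $z=\Psi$ after adding a constant to $\sigma_{k+1,n}$. We have thus increased $k$ by one, which can happen at most $\nu$ times.
\end{proof}

\section{Correction of the bubble}
Let $A_p=\frac{p(p-1)}2$. Since $L+2d\geq d+1$ by Lemma~\ref{kernel}, we can define smooth even functions in $H^2(\bbr)$ by
\[
h=\frac{p+1}4\Psi^p,\qquad g_0=h-\frac{(p+1)^2}4\Lambda\Psi,\qquad g_2=(L+2d)^{-1}\big(A_p\Psi^{2p-1}\big).
\]

\begin{lemma}\label{barrier}
We have $Lg_0=A_p\Psi^{2p-1}$ and $0\leq g_2\leq h$. Moreover, $|g_k|+|g_k'|\lesssim\Psi$ for $k=0,2$.
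\end{lemma}
\begin{proof}
By \eqref{three}, $Lh=A_p\Psi^{2p-1}-(p^2-1)\Lambda h$. Together with $L\Psi=-(p-1)\Psi^p$, this gives the equation for $g_0$. By \eqref{par}, it also gives
\[
(L+2d)(h-g_2)=\big(2d-(p^2-1)\Lambda\big)h=\frac{2\omega}{p+3}\,h>0.
\]
Any $g\in H^2(\bbr)$ with $(L+2d)g\geq0$ is nonnegative, as one sees by testing with its negative part. Hence $0\leq g_2\leq h$. The equation for $g_2$ now gives $|g_2''|\lesssim\Psi$, and integration from $\pm\infty$ gives $|g_2'|\lesssim\Psi$. The bounds for $g_0$ are clear.
\end{proof}

For $\beta\in\bbr^d$, we define the \emph{corrected bubble} $\Phi_\beta=\Psi+w_\beta+\psi_\beta$ by
\[
w_\beta=\Psi^{\frac{p+1}2}\,\beta\cdot\theta,\qquad \psi_\beta=\frac{|\beta|^2}d\,g_0+\Big((\beta\cdot\theta)^2-\frac{|\beta|^2}d\Big)g_2.
\]
The coefficient of $g_2$ is a spherical harmonic of degree two, with eigenvalue $2d$. Thus
\begin{equation}\label{corr}
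\cL_\Psi w_\beta=0,\qquad \cL_\Psi\psi_\beta=A_p\Psi^{p-2}w_\beta^2.
\end{equation}
Write $\beta=re$ with $r=|\beta|$ and $|e|=1$, choosing any such $e$ if $\beta=0$, and put
\[
\zeta_\beta=\partial_r\Phi_{re}=w_e+2r\psi_e.
\]
By Lemma~\ref{barrier}, there is $r_0\in(0,1)$ such that for $r\leq r_0$,
\begin{equation}\label{pointwise}
\tfrac12\Psi\leq\Phi_\beta\leq2\Psi,\qquad |\Phi_\beta-\Psi|+|\partial_t\Phi_\beta-\Psi'|\lesssim r\Psi,\qquad|\zeta_\beta|\lesssim\Psi.
\end{equation}
Since $\Phi_\beta$ is a polynomial in $\beta$ with coefficients in $H^2(\cC)$, the map $(s,\beta)\mapsto\Phi_\beta(\cdot-s)$ is $C^1$ with values in $H^1$. In particular, $\|\Phi_\beta-\Psi\|\lesssim r$ and $\|\partial_t\Phi_\beta\|+\|\zeta_\beta\|\lesssim1$.

\begin{proposition}\label{one}
There is $\kappa>0$ such that, for $r=|\beta|\leq r_0$,
\begin{gather}
|\cF(\Phi_\beta)|\lesssim r^3\Psi^p,\qquad \|\cL_{\Phi_\beta}\partial_t\Phi_\beta\|_{H^{-1}}+\|\cL_{\Phi_\beta}\zeta_\beta\|_{H^{-1}}\lesssim r^2,\label{one1}\\
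\int_\cC\cF(\Phi_\beta)\,\partial_t\Phi_\beta=0,\qquad \int_\cC\cF(\Phi_\beta)\,\zeta_\beta=\kappa r^3+O(r^4).\label{one2}
\end{gather}
\end{proposition}
\begin{proof}
{\bf Step 1.} The expansions.

By \eqref{pointwise}, we may expand $\Phi_\beta^p$ and $\Phi_\beta^{p-1}$ in powers of $(\Phi_\beta-\Psi)/\Psi=O(r)$, uniformly on $\cC$. Using \eqref{corr}, we find
\begin{align*}
\cF(\Phi_\beta)&=-p(p-1)r^3\Big(\Psi^{p-2}w_e\psi_e+\frac{p-2}6\Psi^{p-3}w_e^3\Big)+O(r^4\Psi^p),\\
\cL_{\Phi_\beta}\zeta_\beta&=2rA_p\Psi^{p-2}w_e^2-p\big(\Phi_\beta^{p-1}-\Psi^{p-1}\big)\zeta_\beta=O(r^2\Psi^p).
\end{align*}
Moreover, $\cL_{\Phi_\beta}\partial_t\Phi_\beta=\partial_t\cF(\Phi_\beta)$ has $H^{-1}$ norm at most $\|\cF(\Phi_\beta)\|_{L^2}\lesssim r^3$. This proves \eqref{one1}. The first identity in \eqref{one2} holds because $\Phi_\beta$ is even in $t$. The second holds with
\[
\kappa=-p(p-1)\int_\cC\Big(\Psi^{p-2}w_e^2\psi_e+\frac{p-2}6\Psi^{p-3}w_e^4\Big),
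\]
which does not depend on $e$.

{\bf Step 2.} The sign of $\kappa$.

The averages of $(e\cdot\theta)^2$ and $(e\cdot\theta)^4$ over $\bbs$ are $1/d$ and $\mu/d^2$, where $\mu=\frac{3d}{d+2}>1$. Integrating \eqref{power} with $m=2p$ gives
\[
\Lambda\int_\bbr\Psi^{2p}=\frac{5p-1}{2p(p+1)}\int_\bbr\Psi^{3p-1}.
\]
Since $g_2\leq h$ and $\frac{p+1}4+\frac{p-2}6=\frac{5p-1}{12}$, it follows that
\begin{align*}
-\frac{d^2\kappa}{p(p-1)|\bbs|}&=\int_\bbr\Psi^{2p-1}\Big(g_0+(\mu-1)g_2+\frac{p-2}6\mu\Psi^p\Big)\\
&\leq\frac{5p-1}{12}\,\mu\int_\bbr\Psi^{3p-1}-\frac{(p+1)^2}4\Lambda\int_\bbr\Psi^{2p}\\
&=\frac{5p-1}4\Big(\frac d{d+2}-\frac{p+1}{2p}\Big)\int_\bbr\Psi^{3p-1}.
\end{align*}
The last bracket equals $-\frac{\omega}{2p(d+2)}$, which is negative by \eqref{par}. Hence $\kappa>0$.
\end{proof}

\section{Setting of the problem}
Given $s_1<\dots<s_\nu$ and $\beta_1,\dots,\beta_\nu\in\bbr^d$ with $\beta_*:=\max_j|\beta_j|\leq r_0$, we write
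\begin{gather*}
\Psi_j=\Psi(\cdot-s_j),\qquad V_j=\Phi_{\beta_j}(\cdot-s_j),\qquad Z_j=\zeta_{\beta_j}(\cdot-s_j),\\
\cU=\sum_{j=1}^\nu V_j,\qquad \cR=\cU^p-\sum_{j=1}^\nu V_j^p=\sum_{j=1}^\nu\big(\cU^{p-1}-V_j^{p-1}\big)V_j.
\end{gather*}
Every term in the last sum is nonnegative, and $\cF(\cU)=\sum_j\cF(V_j)-\cR$. The interactions are measured by
\[
Q_j=e^{-\sqrt\Lambda(s_{j+1}-s_j)}\quad(1\leq j<\nu),\qquad Q_0=Q_\nu=0,\qquad Q=\max_jQ_j.
\]
Thus $\Psi_i\Psi_j\lesssim Q$ on $\cC$ for $i\neq j$. If $\nu=1$, then $Q=0$ and $\cR=0$. We fix a number $\ve$ with $0<\ve<\min\{1,p-1\}$.

\begin{lemma}\label{inter}
Uniformly in the parameters, $\cR\Psi_j\lesssim Q\Psi_j^\ve$ and $\|\cR\|_{L^2}^2\lesssim Q^{1+\ve}$.
\end{lemma}
\begin{proof}
Since $1-x^{p-1}\lesssim1-x$ on $[0,1]$, we have
\[
\cR\lesssim\cU^{p-2}\sum_j(\cU-V_j)V_j\lesssim Q\,\cU^{p-2}.
\]
As $\Psi_j\lesssim\cU\lesssim1$, we have $\cU^{p-2}\lesssim\cU^{\ve-1}\lesssim\Psi_j^{\ve-1}$, which gives the first bound. Since also $\cR\leq\cU^p$,
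\[
\cR^2\lesssim\big(Q\,\cU^{p-2}\big)^{1+\ve}\,\cU^{p(1-\ve)}=Q^{1+\ve}\,\cU^{2(p-1-\ve)}\lesssim Q^{1+\ve}\sum_j\Psi_j^{2(p-1-\ve)}.
\]
Integration gives the second bound.
\end{proof}

From here to the end of Section~6, we consider a sequence $v=v_n\geq0$ which satisfies \eqref{window2} and
\[
f:=\cF(v),\qquad\delta:=\|f\|_{H^{-1}}\to0.
\]
We pass to a subsequence as in Lemma~\ref{struwe}, label the centers so that $\sigma_1<\dots<\sigma_\nu$, and drop the index $n$. All statements refer to large $n$, and implicit constants do not depend on $n$.

\begin{lemma}\label{modul}
The parameters can be chosen so that $\rho:=v-\cU$ satisfies $\|\rho\|+\beta_*+Q\to0$ and
\begin{equation}\label{orth}
\big\langle\rho(\cdot+s_j),\partial_t\Phi_{\beta_j}\big\rangle=0,\qquad\big\langle\rho(\cdot+s_j),\nabla_\beta\Phi_\beta|_{\beta=\beta_j}\big\rangle=0\qquad(1\leq j\leq\nu).
\end{equation}
\end{lemma}
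\begin{proof}
Minimize $\|v-\cU\|^2$ over the compact set where $|s_j-\sigma_j|\leq1$ and $|\beta_j|\leq r_0$ for all $j$. By Lemma~\ref{struwe}, $\|\rho\|\to0$, $Q\to0$ and $\cU(\cdot+\sigma_j)\rightharpoonup\Psi$. Hence every limit point $(s,\beta)$ of $(s_j-\sigma_j,\beta_j)$ satisfies $\Phi_\beta(\cdot-s)=\Psi$. The part of $\Phi_\beta$ which is odd in $\theta$ is $w_\beta$, so $\beta=0$, and then $s=0$. Thus $\beta_*\to0$ and the minimum is interior. The first order conditions are \eqref{orth}.
\end{proof}

With this choice, $\rho$ solves
\begin{equation}\label{eq}
\cL_\cU\rho=f-\sum_{j=1}^\nu\cF(V_j)+\cR+\cN,\qquad\cN:=(\cU+\rho)^p-\cU^p-p\,\cU^{p-1}\rho.
\end{equation}
The function $(1+x)^p-1-px$ is $O(x^2)$ for $|x|\leq1$ and $O(x^p)$ for $x\geq1$. Taking $x=\rho/\cU\geq-1$, we obtain
\[
|\cN|\lesssim\cU^{p-1-\ve}|\rho|^{1+\ve}+|\rho|^p,\qquad \cU|\cN|\lesssim\cU^{p-1}\rho^2+|\rho|^{p+1}.
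\]
By the H\"older and Sobolev inequalities,
\begin{equation}\label{nonlin}
\|\cN\|_{H^{-1}}\lesssim\|\cN\|_{L^{(p+1)/p}}\lesssim\|\rho\|^{1+\ve},\qquad\int_\cC\cU|\cN|\lesssim\|\rho\|^2.
\end{equation}
Note that the second bound is quadratic even if $p<2$.

\section{Estimate of $\rho$}
\begin{proposition}\label{rho}
We have $\|\rho\|^2\lesssim\delta^2+\beta_*^6+Q^{1+\ve}$.
\end{proposition}
\begin{proof}
We claim that $\|\rho\|\lesssim\|\cL_\cU\rho\|_{H^{-1}}$. If not, then along a subsequence $\rho\neq0$, the function $\varphi=\rho/\|\rho\|$ satisfies $\cL_\cU\varphi\to0$ in $H^{-1}$, and $\varphi(\cdot+s_j)\rightharpoonup\varphi_j$ in $H^1$ for every $j$. Since $\cU(\cdot+s_j)\to\Psi$ locally uniformly, $\cL_\Psi\varphi_j=0$. Since $\beta_j\to0$, the conditions \eqref{orth} show that $\varphi_j$ is orthogonal to $\Psi'$ and to all $\Psi^{\frac{p+1}2}\theta_l$. Hence $\varphi_j=0$ by Lemma~\ref{kernel}. Rellich's theorem and the decay of $\Psi$ now give
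\[
1=\int_\cC\varphi\,\cL_\cU\varphi+p\int_\cC\cU^{p-1}\varphi^2\lesssim o(1)+\sum_j\int_\cC\Psi^{p-1}\varphi(\cdot+s_j)^2\to0,
\]
a contradiction. By the claim, \eqref{eq}, \eqref{one1} and \eqref{nonlin},
\[
\|\rho\|\lesssim\delta+\beta_*^3+\|\cR\|_{L^2}+\|\rho\|^{1+\ve}.
\]
We absorb the last term and apply Lemma~\ref{inter}.
\end{proof}

\section{Estimates of $Q$ and $\beta_*$ and proof of $(a)$ of Theorem~\ref{main}}
Both estimates come from the following lemma.

\begin{lemma}\label{test}
For $1\leq j\leq\nu$ and $Y\in\{\partial_tV_j,Z_j\}$,
\[
\Big|\int_\cC\cF(V_j)Y-\int_\cC\cR Y\Big|\lesssim\delta+\beta_*^4+Q^{1+\ve}.
\]
\end{lemma}
\begin{proof}
Testing \eqref{eq} with $Y$ gives
\[
\int_\cC\cF(V_j)Y-\int_\cC\cR Y=\int_\cC fY+\int_\cC\cN Y-\sum_{i\neq j}\int_\cC\cF(V_i)Y-\int_\cC\rho\,\cL_\cU Y.
\]
We have $\|Y\|\lesssim1$ and, by \eqref{pointwise}, $|Y|\lesssim\Psi_j\lesssim V_j\leq\cU$. So the first term on the right is $O(\delta)$, and the second is $O(\|\rho\|^2)$ by \eqref{nonlin}. The third is $O(\beta_*^3Q)$, by \eqref{one1} and $\Psi_i^p\Psi_j\lesssim Q\Psi_i^{p-1}$. For the fourth, observe that
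\[
|\cL_\cU Y-\cL_{V_j}Y|=p\big(\cU^{p-1}-V_j^{p-1}\big)|Y|\lesssim\cR.
\]
Hence $\|\cL_\cU Y\|_{H^{-1}}\lesssim\beta_*^2+\|\cR\|_{L^2}$ by \eqref{one1}. By Young's inequality, the four terms add up to
\[
O\big(\delta+\|\rho\|^2+\beta_*^4+Q^2+\|\cR\|_{L^2}^2\big).
\]
Proposition~\ref{rho} and Lemma~\ref{inter} complete the proof.
\end{proof}

\begin{proposition}\label{Q}
We have $Q\lesssim\delta+\beta_*^4$.
\end{proposition}
\begin{proof}
We may assume that $\nu\geq2$. Fix $j$ and $(t,\theta)$. At the point $(s_j+t,\theta)$ we have, as $n\to\infty$, $V_j\to\Psi(t)$, $\partial_tV_j\to\Psi'(t)$ and
\[
\sum_{i\neq j}V_i=c_0\big(Q_je^{\sqrt\Lambda t}+Q_{j-1}e^{-\sqrt\Lambda t}\big)+o(Q).
\]
Indeed, $V_i=(1+o(1))\Psi_i$ by \eqref{pointwise}, and the indices with $|i-j|\geq2$ contribute $O(Q^2)$. Since $\sum_{i\neq j}V_i^p=O(Q^p)=o(Q)$ at this point, it follows that
\[
\frac1Q\Big[(\cR\,\partial_tV_j)(s_j+t,\theta)-c_0(\Psi^p)'(t)\big(Q_je^{\sqrt\Lambda t}+Q_{j-1}e^{-\sqrt\Lambda t}\big)\Big]\to0.
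\]
By Lemma~\ref{inter}, this expression is bounded in absolute value by $C\Psi(t)^\ve$ on all of $\cC$. Dominated convergence and an integration by parts give
\[
\int_\cC\cR\,\partial_tV_j=c_1(Q_{j-1}-Q_j)+o(Q),\qquad c_1=c_0\sqrt\Lambda\int_\cC\Psi^pe^{\sqrt\Lambda t}\in(0,\infty).
\]
On the other hand, $\int_\cC\cF(V_j)\partial_tV_j=0$ by \eqref{one2}. So Lemma~\ref{test} yields
\[
|Q_j-Q_{j-1}|\lesssim\delta+\beta_*^4+o(Q)\qquad(1\leq j\leq\nu).
\]
Since $Q_0=0$, summation over $j$ gives $Q\lesssim\delta+\beta_*^4+o(Q)$, and we absorb the last term.
\end{proof}

\begin{proposition}\label{beta}
We have $\beta_*^3+Q\lesssim\delta$.
\end{proposition}
\begin{proof}
Choose $j$ with $|\beta_j|=\beta_*$ and take $Y=Z_j$ in Lemma~\ref{test}. By Lemma~\ref{inter}, $|\int_\cC\cR Z_j|\lesssim Q$. Thus \eqref{one2} and Proposition~\ref{Q} give
\[
\kappa\beta_*^3\lesssim\delta+\beta_*^4+Q\lesssim\delta+\beta_*^4.
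\]
Since $\kappa>0$ and $\beta_*\to0$, we get $\beta_*^3\lesssim\delta$, and then $Q\lesssim\delta$ by Proposition~\ref{Q}.
\end{proof}

\begin{proof}[Proof of $(a)$ of Theorem~\ref{main}]
If $(a)$ fails, there are $v_n\geq0$ which satisfy \eqref{window2} and
\[
D_n:=\inf_{s\in\bbr^\nu}\Big\|v_n-\sum_j\Psi(\cdot-s_j)\Big\|>n\,\delta_n^{\frac13},\qquad\delta_n=\|\cF(v_n)\|_{H^{-1}}.
\]
The numbers $D_n$ are bounded, so $\delta_n\to0$ and the results above apply along a subsequence. By Propositions~\ref{rho} and~\ref{beta}, $\beta_*\lesssim\delta_n^{1/3}$ and $\|\rho\|\lesssim\delta_n^{1/2}$. Therefore
\[
D_n\leq\|\rho\|+\sum_j\|\Phi_{\beta_j}-\Psi\|\lesssim\|\rho\|+\beta_*\lesssim\delta_n^{\frac13},
\]
which is a contradiction for large $n$.
\end{proof}

\section{Optimal example and proof of $(b)$ of Theorem~\ref{main}}
Fix a unit vector $e\in\bbr^d$. For $0<r\leq r_0$, define $R>0$ by $e^{-\sqrt\Lambda R}=r^6$, and let
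\[
v_r=\sum_{j=1}^\nu\Phi_{re}(\cdot-jR).
\]
This is the function $\cU$ of Section~4 with $\beta_j=re$ and $s_j=jR$, so that $Q\leq r^6$.

\begin{proof}[Proof of $(b)$ of Theorem~\ref{main}]
By \eqref{pointwise}, $v_r>0$. As $r\to0$ we have $\|v_r\|^2\to\nu\|\Psi\|^2$, so \eqref{window2} holds for small $r$. By \eqref{one1} and Lemma~\ref{inter},
\[
\|\cF(v_r)\|_{H^{-1}}\lesssim r^3+Q^{\frac12}\lesssim r^3.
\]
Taking the odd part in $\theta$ is an orthogonal projection in $H^1$. It annihilates every linear combination of translates of $\Psi$, and it maps $v_r$ to $r\sum_jw_e(\cdot-jR)$, whose norm is $(\sqrt\nu\,\|w_e\|+o(1))r$. Combining this with $(a)$, we obtain
\begin{align*}
r&\lesssim\inf_{\alpha,s\in\bbr^\nu}\Big\|v_r-\sum_j\alpha_j\Psi(\cdot-s_j)\Big\|\\
&\leq\inf_{s\in\bbr^\nu}\Big\|v_r-\sum_j\Psi(\cdot-s_j)\Big\|\lesssim\|\cF(v_r)\|_{H^{-1}}^{\frac13}\lesssim r.
\end{align*}
All these quantities are therefore comparable to $r$. The functions $u_n$ which correspond to $v_{1/n}$, for large $n$, have the required properties.
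\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN}
L. Caffarelli, R. Kohn, L. Nirenberg, First order interpolation inequalities with weights, {\it Compos. Math.,} {\bf53} (1984), 259--275.

\bibitem{CW}
F. Catrina, Z.-Q. Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, {\it Comm. Pure Appl. Math.,} {\bf54} (2001), 229--258.

\bibitem{CFM}
G. Ciraolo, A. Figalli, F. Maggi, A quantitative analysis of metrics on $\bbr^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows, {\it Int. Math. Res. Not.,} {\bf2018}, 6780--6797.

\bibitem{DSW}
B. Deng, L. Sun, J. Wei, Sharp quantitative estimates of Struwe's decomposition, arXiv:2103.15360.

\bibitem{DEL}
J. Dolbeault, M. J. Esteban, M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, {\it Invent. Math.,} {\bf206} (2016), 397--440.

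\bibitem{FS}
V. Felli, M. Schneider, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type, {\it J. Differential Equations,} {\bf191} (2003), 121--142.

\bibitem{FG}
A. Figalli, F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, {\it Arch. Ration. Mech. Anal.,} {\bf237} (2020), 201--258.

\bibitem{FP}
R. L. Frank, J. W. Peteranderl, Degenerate stability of the Caffarelli-Kohn-Nirenberg inequality along the Felli-Schneider curve, {\it Calc. Var.,} {\bf63} (2024), Paper No. 44.

\bibitem{LW}
H. Li, J. Wei, Sharp dimensional dependence of the stability constants in the Caffarelli-Kohn-Nirenberg inequality, arXiv:2610.41474.

\bibitem{MRS}
A. Malchiodi, M. Rupflin, B. Sharp, {\L}ojasiewicz inequalities near simple bubble trees, arXiv:2007.07017.

\bibitem{S}
M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, {\it Math. Z.,} {\bf187} (1984), 511--517.

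\bibitem{WW1}
J. Wei, Y. Wu, On the stability of the Caffarelli-Kohn-Nirenberg inequality, {\it Math. Ann.,} {\bf384} (2022), 1509--1546.

\bibitem{WW2}
J. Wei, Y. Wu, Stability of the Caffarelli-Kohn-Nirenberg inequality along Felli-Schneider curve: critical points at infinity, arXiv:2407.19366; revised manuscript of August 2024 on J.~Wei's web page.

\bibitem{ZZ}
Y. Zhou, W. Zou, Degenerate stability of critical points of the Caffarelli-Kohn-Nirenberg inequality along the Felli-Schneider curve, arXiv:2407.10849.

\end{thebibliography}
\end{document}
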